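\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{times}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

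\title{The Optimal Dilation in the Sparse Tropical Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tropical Positivstellensatz of Akian, B\'ereau and Gaubert (2023) linearizes a system of $k$ tropical polynomial equalities and inequalities in $n$ unknowns, after dilating the Newton polytopes by a factor up to $n+1$. They asked whether this dilation can be avoided. We show that the factor $2$ suffices in every dimension, provided one further summand is added, and that no smaller factor does. For polynomials of degree $d$, the truncation degree drops from $(n+1)kd$ to $2kd+\frac32nd+\frac52\sqrt{nk}\,d$. We prove matching lower bounds. The least admissible degree is of order $(n+k)d$ for all $d\ge3$, and it equals $2kd+\Theta((n+\sqrt{nk})d)$ for $n\ge4$, $k\ge2$ and $d$ large. The main tool is a simultaneous form of the Shapley--Folkman lemma.
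\end{abstract}

\begin{center}\small
\textbf{Article info}\\[4pt]
\begin{tabular}{ll}
\textbf{Keywords:} & Tropical polynomial inequalities, Macaulay matrix, Minkowski sums, Shapley--Folkman lemma\\
\textbf{MSC classes:} & 14T15 (Primary) 52B20, 52A20, 11P70 (Secondary)
\end{tabular}
\end{center}

\section{Introduction}

\subsubsection*{Motivation}

Many questions on tropical semialgebraic sets, such as the inclusion of one basic set in another, come down to deciding whether finitely many equalities and inequalities between tropical polynomials have a common solution. One way to decide this is to linearize. The monomials in a finite set $\calE$ are treated as independent unknowns, and all monomial multiples of the relations that fit inside $\calE$ are imposed. The outcome is a tropical linear system, hence a mean payoff game \cite{AGG12}, whose size is governed by $|\calE|$. We ask how small $\calE$ can be if the linear system is to be solvable only when the original one is.

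Consider $k$ relations of degree at most $d$ in $n$ real unknowns. Grigoriev and Podolskii \cite{GP18} proved that the monomials of degree at most $(n+2)kd$ suffice. They gave examples with $k=n+1$ that need a degree larger than $(n-1)(d-1)$, and they posed the problem of closing the gap, which lies between $nd$ and $n^2d$ when $k$ is close to $n$.

Akian, B\'ereau and Gaubert \cite{ABG23} closed this gap for relations requiring that a maximum be attained twice. In that case $\calE$ can be read off the Minkowski sum $Q$ of the Newton polytopes. For two-sided relations, that is, equalities and inequalities between two polynomials, their Positivstellensatz dilates each Newton polytope by a factor up to $n+1$. The degree therefore remains of order $nkd$. They leave the necessity of this dilation as an open problem \cite[\S5]{ABG23}.

\subsubsection*{Contribution}

We solve this problem. Our main result (\textbf{Theorem~\ref{thm:main}}) is a sparse Positivstellensatz, valid for the hybrid systems of \cite{ABG23}, in which the dilation factor is $2$ and the dimension enters only through one additive term. For instance, if all the Newton polytopes lie in a full-dimensional lattice polytope $P$, then
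\[
(n+1)k\,P\qquad\text{is replaced by}\qquad\Bigl(2k+\tfrac52\bigl(n+\sqrt{nk}\bigr)\Bigr)P .
\]
For dense systems this gives a truncation degree $O((n+k)d)$ (\textbf{Corollary~\ref{cor:dense}}). If $d$ is fixed and $k$ is proportional to $n$, the linear system has $2^{O(n)}$ unknowns instead of $2^{\Theta(n\log n)}$.

We then show that the factor $2$ is exact, and that the terms $n$ and $\sqrt{nk}$ are both needed up to numerical constants (\textbf{Theorem~\ref{thm:lower}}). In particular, the gap of \cite{GP18} is now closed, up to a constant factor, for two-sided systems as well.

In \cite{ABG23} the Shapley--Folkman lemma is applied to each relation separately, and each application costs $n$ copies of a Newton polytope. We show that this cost can be shared: a single small polytope convexifies $k$ finite sets at once (\textbf{Theorem~\ref{thm:sf}}). We obtain it from the Newton polytope of a polynomial solution of a random linear system over $\F_2$, whose existence follows from a dimension count.

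\subsubsection*{Related work}

The linearization was proposed by Grigoriev \cite{Gri12}. To our knowledge, the bound of \cite{ABG23} was so far the best one for two-sided systems. The Nullstellensatz of \cite{GP18} also underlies the tropical proof systems of \cite{AGH25,HS26}. As in \cite{ABG23}, we only look for solutions with finite coordinates. We do not improve the Nullstellensatz of \cite{ABG23} for systems with no two-sided relation.

The passage from a convexifying polytope to a Positivstellensatz (Proposition~\ref{prp:criterion}) follows the row content argument of \cite{ABG23}, which builds on \cite{CE93,Stu94}. Our only change there is to replace the generic translation by a small ball.

Convexification by Minkowski sums is surveyed in \cite{FMMZ18}. Sets with related invariance properties occur in error diffusion \cite{AKM05,BB18}. We are not aware of an earlier bound of the type of Theorem~\ref{thm:sf}. Its proof borrows several ideas:
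\begin{itemize}[label=$\diamond$,itemsep=0pt]
\item Lemma~\ref{lem:shephard} is Shephard's criterion for summands \cite{She63}.
\item Lemma~\ref{lem:random} is an elementary case of the principle that kernels of generic block matrices detect subspaces of small expansion \cite{Cra96,FR04}.
\item The dimension count is in the spirit of Golod and Shafarevich \cite{GS64}, and is run at an extremal set, as in Petridis' proof of Pl\"unnecke's inequality \cite{Pet12}.
\item The form of the bound was suggested by the barrier method of \cite{MSS15}.
\end{itemize}

\section{Generalities on tropical systems and polytopes}

We use the max-plus convention. A \emph{tropical polynomial} $f$ is given by a nonempty finite \emph{support} $\calA\subset\Z^n$ and real coefficients $(f_a)_{a\in\calA}$. It defines the function $f(x)=\max_{a\in\calA}(f_a+\ip{a}{x})$ on $\R^n$. We put $f_a=-\infty$ for $a\notin\calA$, and we write $f\oplus g$ for the coefficientwise maximum.

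\begin{dfn}
A \emph{hybrid system} consists of $k$ relations in the unknown $x\in\R^n$, of two kinds.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For $i$ in a subset $I$ of $\{1,\dots,k\}$, the relation is \emph{two-sided}. It reads $f_i^+(x)\rhd_i f_i^-(x)$ with $\rhd_i\in\{\ge,=,>\}$, and we set $f_i=f_i^+\oplus f_i^-$.
\item For $i\notin I$, the relation requires that the maximum defining $f_i(x)$ be attained at least twice.
\end{enumerate}
We denote by $\calA_i$ the support of $f_i$, and we set $Q_i=\conv\calA_i$ and $Q=Q_1+\dots+Q_k$.
\end{dfn}

\begin{dfn}
Let $\calE\subset\Z^n$ be finite. A \emph{row} is a pair $(i,\alpha)$ with $\alpha\in\Z^n$ and $\alpha+\calA_i\subset\calE$. The \emph{linearization} $\calL_\calE$ is the system in the unknown $y\in\R^\calE$ which contains, for each row $(i,\alpha)$, the $i$-th relation with every term $\ip{a}{x}$ replaced by $y_{\alpha+a}$.
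\end{dfn}

This is the system defined by the Macaulay submatrices of \cite{ABG23}. A solution $x$ of the hybrid system gives the solution $y_p=\ip{p}{x}$ of $\calL_\calE$. A solution of $\calL_\calE$ restricts to a solution of $\calL_{\calE'}$ for every $\calE'\subset\calE$. Let $\Delta=\Delta_n=\conv\{0,e_1,\dots,e_n\}$. A polynomial has \emph{degree at most $d$} if its support lies in $d\Delta$. We write $\calL_N$ for $\calL_\calE$ when $\calE=N\Delta\cap\Z^n$.

All polytopes are convex and nonempty. For a compact set $X\subset\R^m$ and $u\in\R^m$, let $X^u$ be the set of maximizers of $\ip{u}{\cdot}$ on $X$, so that $X^0=X$. We have $(X+Y)^u=X^u+Y^u$ and $(\conv X)^u=\conv(X^u)$. We also use the \emph{cancellation law}: if $X,Y,Z$ are compact convex sets with $X+Z\subset Y+Z$, then $X\subset Y$. Finally, $\pi$ always denotes the projection onto the first $n$ coordinates.

\begin{dfn}
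A polytope $K$ \emph{absorbs} a finite set $B$ if $K+\conv B=K+B$.
\end{dfn}

\begin{obs}\label{obs:absorb}
Suppose that $K$ absorbs $B$. Then $K+K'$ absorbs every translate of $B$, for every polytope $K'$. Moreover, $K^u$ absorbs $B^u$ for every $u$, and $\Lambda K$ absorbs $\Lambda B$ for every linear map $\Lambda$.
\end{obs}

By the Shapley--Folkman lemma \cite[Theorem~3.1.2]{Sch13}, $r\conv B$ absorbs $B$ when $r\ge\dim\conv B$. The factor cannot be lowered for the vertex set of a simplex. This is the source of the dilation in \cite{ABG23}.

\section{The Positivstellensatz with dilation two}

\subsection{Statement of the theorem}

For $i\in I$, let $Q_i^*$ be the convex hull of the support of $f_i^-$ if $\rhd_i$ is an inequality, and let $Q_i^*=Q_i$ if it is an equality. Put $Q^*=\sum_{i\in I}Q_i^*$. Since $Q_i^*\subset Q_i$, the polytope $Q+Q^*$ lies in a translate of $2Q$.

Choose any $n$-dimensional lattice polytope $P\subset\R^n$, and positive integers $d_i$ such that $Q_i^*$ lies in a lattice translate of $d_iP$ for each $i\in I$. Set
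\begin{equation}\label{eq:M}
M=\frac32\,n\max_{i\in I}d_i+\frac52\Bigl(n\sum_{i\in I}d_i^2\Bigr)^{1/2},
\end{equation}
with $M=0$ if $I$ is empty.

\begin{thm}[Sparse Positivstellensatz with dilation two]\label{thm:main}
Let $\delta\in\R^n$ be arbitrary, and let $\calE$ be a finite subset of $\Z^n$ containing
\[
\bigl(Q+Q^*+(M+n)P+\delta\bigr)\cap\Z^n .
\]
Then the hybrid system has a solution $x\in\R^n$ if and only if $\calL_\calE$ has a solution $y\in\R^\calE$.
\end{thm}

\begin{cor}\label{cor:dense}
Suppose that $f_i$ has degree at most $d_i\ge1$ for every $i$, and let $N$ be an integer with
\[
N\ \ge\ \sum_{i=1}^k d_i+\sum_{i\in I}d_i+\lfloor M\rfloor .
\]
Then the hybrid system is solvable if and only if $\calL_N$ is. This remains true if only the rows $(i,\alpha)$ with $\alpha\in(N-d_i)\Delta$ are kept.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $P=\Delta$, with $\delta=(\varepsilon-1,\dots,\varepsilon-1)$ for a small $\varepsilon>0$, and with $\calE$ equal to the set displayed there. The points of $\calE$ have nonnegative coordinates with sum at most $N$. If $(i,\alpha)$ is a row of $\calL_\calE$, the cancellation law gives $\alpha\in\sum_{l\ne i}Q_l+Q^*+(M+n)\Delta+\delta$. Hence $\alpha\in(N-d_i)\Delta$.
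\end{proof}

\begin{expl}
For $100$ inequalities of degree $d$ in $100$ unknowns, the truncation degree is $600\,d$. The dilation of \cite{ABG23} gives about $10100\,d$. For small $n$ or $k$ the older bound can be the better one, and Remark~\ref{rmk:mix} shows how to combine the two.
\end{expl}

Theorem~\ref{thm:main} will be derived from the following statement of convex geometry.

\begin{thm}[Simultaneous Shapley--Folkman theorem]\label{thm:sf}
Let $P\subset\R^n$ be an $n$-dimensional lattice polytope. Let $B_1,\dots,B_k\subset\Z^n\times\R$ be nonempty finite sets such that $\pi B_j$ lies in a lattice translate of $d_jP$, where $d_j$ is a positive integer. Define $M$ by \eqref{eq:M} with $I=\{1,\dots,k\}$. Then there is a polytope $S\subset\R^{n+1}$ with $\pi S\subset MP$ such that
\[
S+\conv B_1+\dots+\conv B_k
\]
absorbs each of the sets $B_1,\dots,B_k$.
\end{thm}

\subsection{Preliminary results}

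\subsubsection{Faces, absorption and summands}

\begin{lem}\label{lem:faces}
Let $K$ be a polytope, let $B$ be a finite set and let $T=\conv B$. If $K^u$ contains a translate of $-T^u$ for every $u$, then $K$ absorbs $B$.
\end{lem}

\begin{proof}
We show that each face $F=K^u+T^u$ of $K+T$ equals $K^u+B^u$, by induction on $\dim F$. The case $u=0$ is the claim, and the case $\dim F=0$ is clear.

Choose $v$ with $v-T^u\subset K^u$. Then $v\in K^u+b$ for \emph{every} $b\in B^u$. Any point $p\in F$ lies on a segment $[v,p']$, where $p'$ belongs to a proper face $K^{u'}+T^{u'}$ of $F$. We have $K^{u'}\subset K^u$ and $B^{u'}\subset B^u$, so by induction $p'\in K^u+b$ for some $b\in B^u$. The convex set $K^u+b$ contains $v$ and $p'$, hence it contains $p$.
\end{proof}

The next lemma is Shephard's criterion \cite{She63}, see also \cite[\S3.2]{Sch13}. We recall its short proof.

\begin{lem}\label{lem:shephard}
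Let $K,T_1,\dots,T_k$ be polytopes such that no edge of $T_i$ is parallel to an edge of $T_j$ for $i\ne j$. Suppose that $K^u$ contains a translate of $T_j^u$ whenever $T_j^u$ is an edge. Then $K=T_1+\dots+T_k+S$ for some polytope $S$.
\end{lem}

\begin{proof}
Let $T=\sum_jT_j$. Every edge $T^u$ is a translate of one of the $T_j^u$. The difference of support functions $h_K-h_T$ is linear on each maximal cone of the normal fan of $K+T$. If $u$ is in the relative interior of a wall of this fan, then $K^u$ and $T^u$ are parallel segments, possibly reduced to points. The normal derivative of $h_K-h_T$ jumps across the wall by the difference of their lengths, which is nonnegative. So $h_K-h_T$ is convex, and it is the support function of a polytope.
\end{proof}

\subsubsection{Sumsets of small growth and random matrices}

In this subsection, $s$ is a positive integer and $B\subset\Z^m$ is a nonempty finite set.

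\begin{lem}\label{lem:barycenter}
If $U\subset\Z^m$ is a nonempty finite set with $|U+B|\le(1+1/s)|U|$, then $\conv(U+B)$ contains a translate of $-s\conv B$.
\end{lem}

\begin{proof}
Let $\rho=|U+B|-|U|$. If $\rho=0$, then $B$ is a point and there is nothing to prove. Otherwise, for each $b\in B$, the set $(U+B)\setminus(U+b)$ has $\rho$ elements, and its barycenter is
\[
\frac1\rho\Bigl(\sum_{p\in U+B}p-\sum_{p\in U}p\Bigr)-\frac{|U|}{\rho}\,b .
\]
The first term does not depend on $b$. So $\conv(U+B)$ contains a translate of $-(|U|/\rho)\conv B$, and $|U|/\rho\ge s$.
\end{proof}

Let $\F_2[X^{\pm}]$ be the ring of Laurent polynomials in $m$ variables over $\F_2$. The \emph{support} of a vector or tensor with entries in this ring is the union of the supports of its entries. Its \emph{leading exponent} is the lexicographically largest point of its support.

\begin{lem}\label{lem:random}
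Let $\Omega\subset\Z^m$ be finite. For every large enough integer $R$, there are matrices $\Phi_b\in\F_2^{sR\times(s+1)R}$ of rank $sR$, indexed by $b\in B$, with the following property. Let $B'\subset B$ be nonempty, and let $c\in\F_2[X^\pm]^{(s+1)R}$ be a nonzero vector supported in $\Omega$ such that
\begin{equation}\label{eq:kernel}
\Bigl(\sum_{b\in B'}X^b\Phi_b\Bigr)c=0 .
\end{equation}
Then the support of $c$ has a nonempty subset $U$ with $|U+B'|\le(1+1/s)|U|$.
\end{lem}

\begin{proof}
Choose the entries of the matrices independently and uniformly at random. A given $\Phi_b$ has rank less than $sR$ with probability at most $2^{sR}2^{-(s+1)R}=2^{-R}$.

Fix $B'$ and a nonzero $\F_2$-vector space $W$ of polynomials supported in $\Omega$, and put $W'=\sum_{b\in B'}X^bW$. If the entries of $c$ span $W$, then the $sR$ entries of the left-hand side of \eqref{eq:kernel} are independent and uniformly distributed in $W'$. So \eqref{eq:kernel} holds with probability $2^{-sR\dim W'}$. There are at most $2^{(s+1)R\dim W}$ such vectors $c$. Hence, if $s\dim W'>(s+1)\dim W$, the probability that one of them satisfies \eqref{eq:kernel} is at most $2^{-R}$.

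The number of pairs $(B',W)$ does not depend on $R$. For large $R$, we can therefore choose matrices of rank $sR$ such that the span $W$ of the entries of any nonzero solution $c$ supported in $\Omega$ satisfies $s\dim W'\le(s+1)\dim W$. Let $U$ be the set of leading exponents of the nonzero elements of $W$. It lies in the support of $c$, and $|U|=\dim W$. Every point of $U+B'$ is the leading exponent of an element of $W'$, so $|U+B'|\le\dim W'$.
\end{proof}

\subsection{Proving the simultaneous Shapley--Folkman theorem}

\subsubsection{Reduction to independent simplices}

We first show that it is enough to prove the following variant.

\begin{prp}\label{prp:reduced}
Let $P$, $d_j$ and $M$ be as in Theorem~\ref{thm:sf}. Let $B_j\subset\Z^n\times\{0,1\}^r$ be finite sets whose convex hulls $T_j$ satisfy $\pi T_j=d_jP$, and suppose that no edge of $T_i$ is parallel to an edge of $T_j$ for $i\neq j$. Then there is a polytope $S\subset\R^{n+r}$ with $\pi S\subset MP$ such that $S+\sum_jT_j$ absorbs each $B_j$.
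\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:sf} from Proposition~\ref{prp:reduced}]
After translations, we may assume that $\pi B_j\subset d_jP$. Let $J_j$ be the disjoint union of $B_j$ and of the vertex set of $d_jP$, and call the elements of the second part \emph{auxiliary}. Give each element $a$ of the disjoint union of the $J_j$ its own basis vector $e_a$ of $\R^r$, where $r=\sum_j|J_j|$. The sets
\[
\widetilde B_j=\{(\pi a,e_a):a\in J_j\}
\]
satisfy the hypotheses of Proposition~\ref{prp:reduced}, since their edges involve disjoint groups of the last $r$ coordinates. Let $\widetilde S$ be the resulting polytope.

Let $u$ have entry $-1$ at the auxiliary coordinates and $0$ elsewhere, so that $\widetilde B_j^u=\{(\pi a,e_a):a\in B_j\}$. Let $\Lambda:\R^{n+r}\to\R^{n+1}$ be the linear map which preserves the first $n$ coordinates, sends $(0,e_a)$ to $(0,a_{n+1})$ for $a\in B_j$, and kills the auxiliary basis vectors. Then $\Lambda\widetilde B_j^u=B_j$. By Observation~\ref{obs:absorb}, the polytope $S=\Lambda\widetilde S^u$ has the required properties.
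\end{proof}

\subsubsection{The proof of Proposition~\ref{prp:reduced}}

Put $T=\sum_jT_j$, $D=\sum_jd_j$, $d=\max_jd_j$ and $\sigma=(\sum_jd_j^2)^{1/2}$. Define $\lambda$ by $1/\lambda=d+\sigma/\sqrt n$, so that $\lambda d_j<1$ for all $j$. Let $s$ be a large integer, and set
\[
\mu=\lambda/s,\qquad \nu=1/s^2,\qquad \kappa_j=s+1-s\,\ee^{\mu d_j+\nu},\qquad\kappa=\kappa_1\cdots\kappa_k .
\]
As $s\to\infty$ we have $\kappa_j\to1-\lambda d_j$, so we may assume that every $\kappa_j$ is positive. For $N,L\in\N$, let
\[
\Omega(N,L)=(NP\cap\Z^n)\times\{0,\dots,L\}^r,\qquad \chi(N)=|NP\cap\Z^n| .
\]
Note that $\Omega(N,L)+B_j\subset\Omega(N+d_j,L+1)$.

\paragraph{Step 1: a dimension count.}
Let $R$ be a positive integer and let $V=\F_2^{(s+1)R}$. For each $j$ and each $b\in B_j$, let $\Phi_{j,b}$ be an $sR\times(s+1)R$ matrix of rank $sR$ over $\F_2$. For now these matrices are arbitrary. Put $\Phi_j=\sum_{b\in B_j}X^b\Phi_{j,b}$, where $X$ stands for $n+r$ variables.

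Let $\calN_j$ be the submodule of $\F_2[X^\pm]\otimes V^{\otimes j}$ consisting of the tensors which, for every $i\le j$, are killed by $\Phi_i$ acting on the $i$-th factor $V$. Thus $\calN_0=\F_2[X^\pm]$, and $\calN_j$ is the kernel of
\[
\Phi_j:\calN_{j-1}^{(s+1)R}\longrightarrow\calN_{j-1}^{sR}.
\]
Let $H_j(N,L)$ be the dimension over $\F_2$ of the space of elements of $\calN_j$ supported in $\Omega(N,L)$. By the rank theorem,
\begin{equation}\label{eq:rank}
H_j(N,L)\ \ge\ (s+1)R\,H_{j-1}(N,L)-sR\,H_{j-1}(N+d_j,L+1).
\end{equation}
Since $H_j$ has polynomial growth, the maximum
\[
\theta_j=\max_{N,L\in\N}H_j(N,L)\,\ee^{-\mu N-\nu L}
\]
exists. Applying \eqref{eq:rank} at a pair which attains $\theta_{j-1}$ gives $\theta_j\ge R\kappa_j\theta_{j-1}$. Therefore
\begin{equation}\label{eq:theta}
\theta_k\ \ge\ R^k\kappa\,\theta_0>0 .
\end{equation}

\paragraph{Step 2: choice of the matrices.}
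Let $b_j$ be the lexicographically largest point of $B_j$. If $c\in\calN_k$ has leading exponent $p$, then the coefficient of $X^{p+b_j}$ in $\Phi_jc$ is obtained by applying $\Phi_{j,b_j}$ to the coefficient $c_p$ of $X^p$. Hence $c_p$ lies in $\bigotimes_j\ker\Phi_{j,b_j}$, which has dimension $R^k$. Filtering by the leading exponent, we get
\begin{equation}\label{eq:lead}
H_k(N,L)\ \le\ R^k\,\ell(N,L),
\end{equation}
where $\ell(N,L)$ is the number of leading exponents of nonzero elements of $\calN_k$ supported in $\Omega(N,L)$.

By \eqref{eq:theta} and \eqref{eq:lead}, a pair $(N,L)$ which attains $\theta_k$ satisfies $|\Omega(N,L)|\,\ee^{-\mu N-\nu L}\ge\kappa\theta_0$. This inequality has finitely many solutions, and it involves neither $R$ nor the matrices. Let $\Omega$ be the union of the sets $\Omega(N,L)$ over its solutions.

We now choose $R$, and the matrices $\Phi_{j,b}$ for each $j$, by applying Lemma~\ref{lem:random} to $B_j$ and $\Omega$. We then fix a pair $(N,L)$ which attains $\theta_k$. By construction, $\Omega(N,L)\subset\Omega$ and $H_k(N,L)>0$.

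\paragraph{Step 3: every solution gives an absorbing polytope.}
Let $c\in\calN_k$ be any nonzero element supported in $\Omega(N,L)$, and let $C$ be the convex hull of its support. Fix $u\in\R^{n+r}$ and $j$, and let $c^u\neq0$ be the part of $c$ supported in $C^u$. Taking the terms of highest $u$-degree in $\Phi_jc=0$, we see that $c^u$ is killed by $\sum_{b\in B_j^u}X^b\Phi_{j,b}$ acting on the $j$-th factor. Fixing suitable indices in the other factors, we obtain a nonzero vector supported in $C^u\cap\Omega$ which satisfies \eqref{eq:kernel} with $B'=B_j^u$. By Lemmas~\ref{lem:random} and~\ref{lem:barycenter}, the polytope $C^u+T_j^u$ contains a translate of $-sT_j^u$.

Set $K=\frac1s(C+T)$. We have shown that $K^u$ contains a translate of $-T_j^u$ for all $u$ and $j$. By Lemma~\ref{lem:faces}, $K$ absorbs every $B_j$. An edge is a translate of its opposite, so Lemma~\ref{lem:shephard} gives $K=T+S$ for some polytope $S$. By cancellation,
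\begin{equation}\label{eq:C}
C=(s-1)T+sS .
\end{equation}
Projecting, we find $(s-1)DP+s\,\pi S\subset NP$. Comparing widths shows that $N':=N-(s-1)D$ is nonnegative, and cancellation gives
\begin{equation}\label{eq:S}
\pi S\subset(N'/s)\,P .
\end{equation}
It remains to prove that $N'/s\le M$ when $s$ is large. A translate of $S$ then satisfies $\pi S\subset MP$.

\paragraph{Step 4: the size of $S$.}
By \eqref{eq:C}, the leading exponent $p$ of $c$ belongs to $(s-1)\sum_jb_j+sS$. By \eqref{eq:S}, the point $\pi p-(s-1)\sum_j\pi b_j$ lies in $N'P\cap\Z^n$. This holds for every $c$ as in Step~3, so $\ell(N,L)\le\chi(N')(L+1)^r$.

Let $\vartheta(\mu)=\max_{t\in\N}\chi(t)\ee^{-\mu t}$. Since $H_0(t,L)=\chi(t)(L+1)^r$, we have $\theta_0\ge\vartheta(\mu)(L+1)^r\ee^{-\nu L}$. Combining this with \eqref{eq:theta} and \eqref{eq:lead}, we obtain
\[
\kappa\,\vartheta(\mu)\ \le\ \chi(N')\,\ee^{-\mu N}\ \le\ \vartheta(\mu/2)\,\ee^{-\mu N'/2-\mu(s-1)D},
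\]
that is,
\[
\frac{N'}{s}\ \le\ \frac2\lambda\Bigl(\log\frac{\vartheta(\mu/2)}{\vartheta(\mu)}-\log\kappa-\frac{s-1}{s}\lambda D\Bigr).
\]
The right-hand side depends only on $s$. From $\chi(t)\sim\vol(P)t^n$ we get $\vartheta(\mu)\sim\vol(P)(n/\ee\mu)^n$ as $\mu\to0$. So, as $s\to\infty$, the right-hand side tends to
\[
\frac2\lambda\Bigl(n\log2+\sum_j\bigl(-\log(1-\lambda d_j)-\lambda d_j\bigr)\Bigr).
\]
Since $-\log(1-z)-z\le z^2/(2(1-z))$ for $0\le z<1$, this limit is at most
\[
\frac{2n\log2}{\lambda}+\frac{\lambda\sigma^2}{1-\lambda d}
=(2\log2)\,nd+(1+2\log2)\,\sigma\sqrt n\ <\ M,
\]
because $2\log 2<3/2$. This proves Proposition~\ref{prp:reduced}.\qed

\subsection{Proving the Positivstellensatz}

\subsubsection{From absorption to linearization}

For each $i$, let $\widehat\calA_i=\{(a,f_{i,a}):a\in\calA_i\}\subset\Z^n\times\R$ be the lifted support of $f_i$, and let $\widehat Q_i$ be its convex hull. For $i\in I$, let $B_i$ be the lifted support of $f_i^-$ if $\rhd_i$ is an inequality, and let $B_i=\widehat\calA_i$ if it is an equality. Thus $\pi\conv B_i=Q_i^*$.

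\begin{prp}\label{prp:criterion}
Suppose that the system contains no strict inequality. Let $K\subset\R^{n+1}$ be a polytope which absorbs $B_i$ for every $i\in I$, and suppose that $\calE=(Q+\pi K)\cap\Z^n$ is nonempty. If $\calL_\calE$ is solvable, then so is the hybrid system.
\end{prp}

\begin{proof}
Let $y$ solve $\calL_\calE$. Let $\mathbb B$ be the closed Euclidean unit ball of $\R^{n+1}$, and put
\[
Z=K+\widehat Q_1+\dots+\widehat Q_k+\eta\mathbb B,
\]
where $\eta>0$ is so small that $\pi Z\cap\Z^n=\calE$. The function $h(p)=\max\{t:(p,t)\in Z\}$ is concave on $\pi Z$. Choose $p\in\calE$ which maximizes $y_p+h(p)$. Since $p$ is interior to $\pi Z$, the point $\hat p=(p,h(p))$ belongs to $Z^u$ for some $u=(x,1)$. We claim that $x$ is a solution.

Suppose that the $i$-th relation fails at $x$. If $i\notin I$, then $\widehat\calA_i^u$ is a single point. If $i\in I$, we may assume that $f_i^-(x)>f_i^+(x)$, after exchanging the two sides in the case of an equality. Then $\widehat\calA_i^u=B_i^u$, and this set consists of points $(b,f^-_{i,b})$. In both cases, $K^u$ absorbs $\widehat\calA_i^u$. Hence
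\[
\hat p=w+\hat b+\eta\,u/\|u\|,\qquad\text{with}\quad w\in K+\sum_{l\ne i}\widehat Q_l\quad\text{and}\quad \hat b=(b,f_{i,b})\in\widehat\calA_i^u .
\]
Put $\alpha=p-b\in\Z^n$. For every $\hat a\in\widehat\calA_i$, the point $\hat p-\hat b+\hat a$ lies in $Z$. So $\alpha+\calA_i\subset\calE$, and $(i,\alpha)$ is a row.

As $y$ satisfies this row, there are $a\in\calA_i$ and a real number $\gamma\le f_{i,a}$ such that
\begin{equation}\label{eq:row}
\gamma+y_{\alpha+a}\ge f_{i,b}+y_p\qquad\text{and}\qquad\gamma+\ip{a}{x}<f_i(x).
\end{equation}
Indeed, if $i\in I$, take a maximal term on the side of $f_i^+$, with $\gamma=f^+_{i,a}$. If $i\notin I$, take a maximal term with $a\ne b$, and $\gamma=f_{i,a}$. We now show that
\begin{equation}\label{eq:strict}
h(\alpha+a)>h(p)-f_{i,b}+\gamma .
\end{equation}
Let $\hat a=(a,f_{i,a})$ and $z=\hat p-\hat b+\hat a\in Z$. If $\gamma<f_{i,a}$, then \eqref{eq:strict} follows from $z\in Z$. If $\gamma=f_{i,a}$, then $\ip{u}{z}<\ip{u}{\hat p}$ by \eqref{eq:row}. The point $z$ lies on the boundary of the ball $w+\hat a+\eta\mathbb B\subset Z$, with outer normal $u$. A hyperplane supporting $Z$ at $z$ would thus have outer normal $u$, which is impossible. So $z$ is interior to $Z$, and \eqref{eq:strict} holds again.

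Adding \eqref{eq:strict} to the first inequality of \eqref{eq:row} gives $y_{\alpha+a}+h(\alpha+a)>y_p+h(p)$. This contradicts the choice of $p$.
\end{proof}

\subsubsection{The proof of Theorem~\ref{thm:main}}

Only the `if' part needs a proof. Let $y$ solve $\calL_\calE$. The finitely many strict inequalities of $\calL_\calE$ hold with a common margin $\varepsilon>0$. As in \cite{ABG23}, we replace each relation $f_i^+>f_i^-$ by $f_i^+\ge f_i^-+\varepsilon$. The supports are unchanged, $y$ solves the new linearization, and a solution of the new system solves the old one. So we may assume that there is no strict inequality.

Let $S$ be given by Theorem~\ref{thm:sf} for the sets $B_i$, $i\in I$, with $S=\{0\}$ if $I$ is empty. The polytope $nP$ contains a lattice parallelepiped of dimension $n$, so $nP+\Z^n=\R^n$. Hence there is $t\in nP$ such that $Q+Q^*+\pi S+\delta+t$ contains a lattice point. The polytope
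\[
K=S+\sum_{i\in I}\conv B_i+(\delta+t,0)
\]
absorbs every $B_i$, and $(Q+\pi K)\cap\Z^n$ is a nonempty subset of $\calE$. We conclude by applying Proposition~\ref{prp:criterion} to the restriction of $y$ to this subset.\qed

\begin{rmk}\label{rmk:mix}
The proof of Proposition~\ref{prp:criterion} only uses that $K^u$ absorbs $B_i^u$ when $u=(x,1)$ and the $i$-th relation fails at $x$. Let $r_i\le n+1$ be the dilation factor of \cite{ABG23}: thus $r_i-1$ is the dimension of the Newton polytope of $f_i^-$, or the larger of the dimensions for $f_i^+$ and $f_i^-$ in the case of an equality. For such $u$ we have $\dim\conv B_i^u\le r_i-1$, so a summand $(r_i-1)\conv B_i$ of $K$ is enough. Consequently, for any chosen indices $i\in I$, one may replace $Q_i^*$ by $(r_i-1)Q_i^*$ in Theorem~\ref{thm:main} and omit these indices from \eqref{eq:M}.
\end{rmk}

\section{Optimality of the truncation degree}

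\subsection{Statement of the theorem}

Let $N^*(n,k,d)$ be the least $N$ such that, for every hybrid system of at most $k$ relations of degree at most $d$ in $n$ unknowns, the solvability of $\calL_N$ implies that of the system. This number is nondecreasing in $k$ and $d$. It is also nondecreasing in $n$, since a solution $y$ can be extended so as to ignore additional variables.

\begin{thm}[Optimal truncation degree]\label{thm:lower}\
\begin{enumerate}[label=(\roman*)]
\item For all $n,k\ge1$ and $d\ge3$,
\[
\max\bigl(2k(d-2)-1,\ (n+1)(d-1)+1\bigr)\ \le\ N^*(n,k,d)\ \le\ \Bigl(2k+\tfrac32n+\tfrac52\sqrt{nk}\Bigr)d .
\]
In particular, $\frac13(n+k)d\le N^*(n,k,d)\le\frac{13}4(n+k)d$.
\item For all $n\ge4$ and $k\ge2$,
\[
\liminf_{d\to\infty}\frac{N^*(n,k,d)}{d}\ \ge\ 2k+\frac{n+\sqrt{nk}}{60}.
\]
\end{enumerate}
\end{thm}

The upper bound is Corollary~\ref{cor:dense}. The lower bounds will be obtained with weak inequalities only.

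\subsection{Two explicit systems}

\begin{expl}[One inequality in $n$ unknowns]\label{ex:simplex}
Let $f^-$ have coefficient $1$ at the vertices of $d\Delta$, and let $f^+$ have coefficient $0$ at all the other lattice points of $d\Delta$. Then $f^+\le f^--1$, so the inequality $f^+\ge f^-$ has no solution.

Let $N=(n+1)(d-1)$. Write the points of $N\Delta$ in homogeneous coordinates $(p_0,\dots,p_n)$ with sum $N$, and put
\[
y_p=-\sum_{l=0}^n\max(p_l-d+1,0).
\]
Consider a row $\alpha$ and a term of $f^-$ in this row, located at $p=\alpha+de_l$. Since $p_l\ge d$, some other coordinate satisfies $p_{l'}\le d-2$. The point $p'=p-e_l+e_{l'}$ carries a term of $f^+$ in the same row, and $y_{p'}=y_p+1$. So $y$ solves $\calL_N$, and $N^*(n,1,d)\ge(n+1)(d-1)+1$.
\end{expl}

\begin{expl}[$k$ inequalities in one unknown]\label{ex:line}
Let $k\ge2$ and $m=d-2\ge1$. For $1\le j\le k$, write $t=x-3j$ and set
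\[
f_j^-=\max\bigl(t,(m+1)t\bigr),\qquad f_j^+=\max\Bigl(-2,\ \max_{2\le a\le m}(at-1),\ (m+2)t-2\Bigr).
\]
The first term of $f_1^+$ and the last term of $f_k^+$ are omitted. The inequality $f_j^+\ge f_j^-$ fails for $|t|<2$. It also fails for all $t<2$ if $j=1$, and for all $t>-2$ if $j=k$. So the system has no solution.

Let $\phi$ be a convex function on $[0,2mk]$ with slope $3j$ on the interval $[2m(j-1),2mj]$, whose midpoint we denote by $c_j$. For integers $1\le p\le2mk-1$, put $y_p=\phi(p)+1$ if $p$ is one of these midpoints, and $y_p=\phi(p)$ otherwise. Fix $j$ and let $z_p=y_p-3jp$. A row of the $j$-th inequality reads
\[
\max(z_w,z_{w+m})\le\max\Bigl(z_{w-1}-2,\ \max_{w<p<w+m}(z_p-1),\ z_{w+m+1}-2\Bigr),
\]
with the same omissions. The function $\phi(p)-3jp$ is constant on the $j$-th interval. Its slope is at least $3$ to the right of this interval, and at most $-3$ to the left. There are three cases.
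\begin{itemize}[label=$\diamond$,itemsep=0pt]
\item If $w\ge c_j$, then $w+m\ge2mj$. This forces $j<k$, and the last term is large enough.
\item If $w+m\le c_j$, then symmetrically $j>1$, and the first term is large enough.
\item If $w<c_j<w+m$, then $z_w=z_{w+m}=z_{c_j}-1$.
\end{itemize}
After shifting the indices by one, $y$ solves $\calL_{2mk-2}$. Hence $N^*(1,k,d)\ge2k(d-2)-1$.
\end{expl}

These examples give the two lower bounds in Theorem~\ref{thm:lower}(i); for $k=1$ the first bound follows from the second. Their average is at least $\frac13(n+k)d$. The constant $\frac{13}{4}$ comes from $2\sqrt{nk}\le n+k$.

\subsection{Further preliminary results}

Let $F$ be a simplex, and let $X$ be a compact set in a translate of its affine hull. We denote by $\deg_FX$ the least $N\ge0$ such that $NF$ contains a translate of $X$. This number is a fixed positive combination of the values of the support function of $X$ at the facet normals of $F$. It is therefore monotone, additive under Minkowski sums, and unchanged by taking convex hulls. For $X\subset\R^m$ we write
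\[
\deg X=\deg_{\Delta_m}X=\max_{p\in X}\sum_lp_l-\sum_l\min_{p\in X}p_l .
\]

Let $T_1,\dots,T_k\subset\R^m$ be lattice simplices, not necessarily full-dimensional, with $\deg T_j=\ell$ for all $j$. Let $q\ge2$ be an integer. Put $A_j=qT_j\cap\Z^m$, and let $B_j$ now denote the vertex set of $qT_j$.

\begin{dfn}
A nonempty finite set $Y\subset\Z^m$ is \emph{stable} if, for all $p\in Y$ and all $j$, there is $b\in B_j$ with $p-b+A_j\subset Y$.
\end{dfn}

\begin{lem}\label{lem:reduction}
If $k\ge2$ and $N\Delta_m$ contains no stable set, then $N^*(m+1,k,q\ell+2)>N$.
\end{lem}

\begin{proof}
Translate the simplices so that $T_j\subset\ell\Delta_m$. Let $g_j(t)=\max(j-1,\,2t-j-1)$, with the first term omitted if $j=1$ and the second omitted if $j=k$. Consider the inequalities in $(x,t)\in\R^{m+1}$
\[
g_j(t)+\max_{a\in A_j}\ip{a}{x}\ \ge\ t+\max_{b\in B_j}\ip{b}{x},\qquad 1\le j\le k,
\]
which have degree at most $q\ell+2$. The two maxima are equal, so the $j$-th inequality says that $g_j(t)\ge t$. The first $k-1$ of them force $t\ge k$, and the last one forces $t\le k-1$. So there is no solution. Note however that $g_j(l)\ge l$ for all distinct $j,l\in\{1,\dots,k\}$.

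Let $\Omega=N\Delta_m\cap\Z^m$. No subset of $\Omega$ is stable. We can therefore delete the points of $\Omega$ one at a time, each deleted point $p$ violating the definition for the current set and for some index $j(p)$. Let $\rho(p)$ be the size of the current set when $p$ is deleted. Then, for every $b\in B_{j(p)}$, there is $a\in A_{j(p)}$ such that $p-b+a$ is outside $\Omega$ or satisfies $\rho(p-b+a)>\rho(p)$.

For a large constant $\Gamma$, put $y_{(p,\tau)}=\Gamma\rho(p)+j(p)\tau$. Consider a row $(j,(\alpha,\tau))$ of $\calL_N$, so that $\alpha+A_j\subset\Omega$, and a term $y_{(p,\tau+1)}$ of its right-hand side, with $p=\alpha+b$. If $j\ne j(p)$, the terms of the left-hand side with $a=b$ have maximum
\[
\Gamma\rho(p)+j(p)\tau+g_j(j(p))\ \ge\ y_{(p,\tau+1)}.
\]
If $j=j(p)$, some $a\in A_j$ satisfies $\rho(\alpha+a)>\rho(p)$, and the corresponding terms exceed $y_{(p,\tau+1)}$ when $\Gamma$ is large. So $y$ solves $\calL_N$.
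\end{proof}

\begin{lem}\label{lem:stable}
Let $Y$ be stable, and let $F=T_j^u$ have dimension $r\ge1$. Then $Y^u$ contains a set $X$, lying in a translate of the affine hull of $F$, with $\deg_FX\ge(r+1)(q-1)+1$.
\end{lem}

\begin{proof}
If $p\in Y^u$ and $p-b+A_j\subset Y$, then $b\in B_j^u$ and $p-b+A_j^u\subset Y^u$. Let $X$ be a nonempty intersection of $Y^u$ with a coset of the lattice generated by the edge vectors of $F$. Using the vertices of $F$ as a frame, identify $X$ with a set of vectors $t\in\N^{r+1}$ of constant sum, such that each coordinate vanishes somewhere on $X$. This sum is $\deg_FX$.

For each $t\in X$ there is an index $l$ such that $t-qe_l+a\in X$ for all $a\in\N^{r+1}$ with sum $q$. In particular $t_l\ge q$, and $t-e_l+e_{l'}\in X$ for all $l'$. Choose $t$ which minimizes $\sum_i\max(t_i-q+1,0)$. As in Example~\ref{ex:simplex}, no coordinate of $t$ can be smaller than $q-1$. The bound follows.
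\end{proof}

\begin{lem}\label{lem:blocks}
Suppose that the coordinates of $\R^m$ are split into blocks, and that each $T_j$ lies in the coordinate subspace of one block. Suppose also that, for each block $\beta$, every set in this subspace which is stable for the simplices of $\beta$ has degree at least $N_\beta$. If $N\Delta_m$ contains a stable set $Y$, then $N\ge\sum_\beta N_\beta$.
\end{lem}

\begin{proof}
Let $p\in Y$ have maximal coordinate sum. The slice of $Y$ through $p$ parallel to the block $\beta$ is stable for the simplices of $\beta$. Its coordinates are nonnegative, and their sum is maximal at $p$. So $N_\beta\le\sum_{l\in\beta}p_l$, and we sum over $\beta$.
\end{proof}

\subsection{Proving the second-order lower bound}

We describe three kinds of blocks, each made of rational simplices of degree $1$. We then multiply all the simplices by a common denominator $\ell$, which does not depend on $q$. In each block, $Y$ denotes a stable set.

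\paragraph{A simplex.}
Take the standard simplex of $\R^r$. Lemma~\ref{lem:stable} with $u=0$ gives $\deg Y\ge(r+1)(q-1)\ell$.

\paragraph{Segments.}
Take $k'$ pairwise nonparallel segments in $\R^2$. By Lemma~\ref{lem:stable} with $r=1$ and by Lemma~\ref{lem:shephard}, we have
\begin{equation}\label{eq:Y}
\conv Y=(2q-1)\sum_jT_j+S
\end{equation}
for some polytope $S$. Hence $\deg Y\ge2k'(q-1)\ell$.

\paragraph{Triangles.}
Let $g\ge1$ and $k'\ge g^2$. For $\xi,\zeta\in\{1/g,2/g,\dots,1\}$, the triangle with vertices $0$, $(1,0,-\xi)$ and $(0,1,-\zeta)$ is orthogonal to $u_{\xi\zeta}=(\xi,\zeta,1)$, and its degree is less than $2$. Perturb it slightly within its plane, keeping rational vertices, and rescale it to degree $1$. Its projection on the first two coordinates then contains a translate of $\frac13\Delta_2$. Add $k'-g^2$ segments of degree $1$. With generic choices, no edge of a simplex is parallel to another simplex of the family, so \eqref{eq:Y} holds again.

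Let $T_j$ be the triangle orthogonal to $u=u_{\xi\zeta}$. All the other faces $T_i^u$ are points, so $(\conv Y)^u$ is a translate of $(2q-1)T_j+S^u$. Lemma~\ref{lem:stable} with $r=2$ gives $\deg_{T_j}S^u\ge q-1$. Let $w_1$ and $w_2$ denote the widths along the first two coordinates. A planar set has degree at most $w_1+w_2$, and therefore
\begin{equation}\label{eq:width}
w_1(S^u)+w_2(S^u)\ \ge\ (q-1)\ell/3 .
\end{equation}

If $z\in S^{u}$ and $z'\in S^{u'}$, then $\ip{u'-u}{z'-z}\ge0$. So, for fixed $\zeta$, the ranges of the first coordinate on the faces $S^{u_{\xi\zeta}}$ do not overlap. Hence $\sum_\xi w_1(S^{u_{\xi\zeta}})\le w_1(S)\le\deg S$, and the same holds for $w_2$ with $\xi$ fixed. Summing \eqref{eq:width} over the $g^2$ triangles gives $2g\deg S\ge g^2(q-1)\ell/3$. By \eqref{eq:Y},
\[
\deg Y\ \ge\ (2k'+g/6)(q-1)\ell .
\]

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
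Take $m=n-1$. Suppose that blocks with $k$ simplices in total have bounds adding up to $\omega(q-1)\ell$. Lemmas~\ref{lem:reduction} and~\ref{lem:blocks} give $N^*(n,k,q\ell+2)\ge\omega(q-1)\ell$ for all $q\ge2$. By monotonicity in $d$, the lower limit is then at least $\omega$.

Let $b=\lfloor(n-1)/3\rfloor$, so that $b\ge n/6$. If $k\ge b$, we use $b$ blocks of triangles with $g=\lfloor\sqrt{k/b}\rfloor$. This gives
\[
\omega-2k=\frac{bg}6\ \ge\ \frac{\sqrt{bk}}{12}\ \ge\ \frac{\sqrt{nk}}{30},
\]
which proves the claim when $k\ge n$. When $n=4$ and $k\in\{2,3\}$, the same family gives $\omega-2k=1/6>(4+\sqrt{12})/60$.

Finally, let $n\ge5$ and $k<n$. We use one simplex in $\R^{n-3}$ and $k-1$ segments in $\R^2$. Then $\omega-2k=n-4\ge n/5\ge(n+\sqrt{nk})/10$.
\end{proof}

\section{Concluding remarks}

The dilation in the tropical Positivstellensatz cannot be avoided. However, its optimal value is $2$ in every dimension, at the price of an additive term of order $(n+\sqrt{nk})d$, and for $n\geq4$ this order cannot be improved. The polytope $S$ of Theorem~\ref{thm:sf} is obtained by a counting argument, but it appears only in the proof. The set $\calE$ of Theorem~\ref{thm:main} is explicit, so an algorithm based on \cite{ABG23} only has to change its set of monomials.

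We have not tried to optimize the constants $\frac32$, $\frac52$ and $\frac1{60}$. The exact second-order term of $N^*(n,k,d)$ remains open, and so does its order in dimensions $2$ and $3$. Our results also leave open the optimal degree when coordinates equal to $-\infty$ are allowed, a case in which exponential growth is unavoidable \cite{GP18}.

\end{document}
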